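\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{A short proof of the base size bound for $p$-solvable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halasi and Mar\'oti proved that a $p$-solvable completely reducible linear
group over a field of order $q$ and characteristic $p$ has a strong base of
size at most $2$ if $q\geq 5$, and of size at most $3$ if $q\leq 4$. We give a
simpler proof, by one induction covering all finite fields. For solvable groups
the argument is elementary and needs no computer, so it also reproves a theorem
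of Seress.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a finite vector space and let $G\leq GL(V)$. A list of vectors is a
\emph{base} for $G$ if only the identity of $G$ fixes all of them. Following
Liebeck and Shalev \cite{LS}, it is a \emph{strong base} if every element of
$G$ stabilizing each of the lines they span is a scalar. The least sizes of a
base and of a strong base are written $b(G)$ and $b^*(G)$.

Seress \cite{Se1} showed that $b(G)\leq 3$ when $G$ is solvable and
irreducible. For $(|G|,|V|)=1$, Gluck and Magaard \cite{GM} found an absolute
bound for $b(G)$. The sharp bound $2$ was obtained by Dolfi \cite{Do2} and
Vdovin \cite{Vd} for solvable coprime groups, and by Halasi and Podoski
\cite{HP} for all coprime groups. Our subject is the main theorem of Halasi and
Mar\'oti \cite[Theorem 1.1]{HM}. (We do not revisit the order bound which is
also proved there.)

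\begin{thm}\label{main}
Let $V$ be a finite vector space over a field of order $q$ and characteristic
$p$, and let $G\leq GL(V)$ be $p$-solvable and completely reducible. Then
$b^*(G)\leq 2$ if $q\geq 5$, and $b^*(G)\leq 3$ if $q\leq 4$.
\end{thm}

The proof in \cite{HM} quotes Seress's theorem for $q=2,4$. For the other
fields it constructs special bases, using Hering's classification of transitive
linear groups and a computer search, and it draws on the treatment of
imprimitive groups, tensor powers and groups of symplectic type in \cite{HP}.
None of this is needed here. We keep the customary Clifford reduction, as in
\cite{HP,HM}, and simplify its steps by three observations.

First, the bound $t\in\{2,3\}$ in Theorem \ref{main} is the least $t$ for which
$SL(t,q)$ is not solvable. This group permutes the regular $G$-orbits on $V^t$,
so one regular orbit produces enough of them to handle imprimitive groups.
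Second, every subgroup of $GL(U)$ containing the scalars but not $SL(U)$ has a
strong base which is a basis of $U$. With strong bases available, semilinear
groups take a few lines. Third, the normalizer of an extraspecial group has a
base given by the recursion $(x,y)\mapsto(y+ex+ce^2x,\,x)$ when $q\geq5$, and
by a coloring when $q\leq4$.

Besides textbook material we quote two results: a theorem of Seress and Dolfi
on colorings (in Lemma \ref{color}), and Theorem \ref{quasi} on quasisimple
$p'$-groups. They depend on the classification of finite simple groups and on
computation, and both are used in \cite{HM} as well. Neither is needed when $G$
is solvable.

\section{Preliminaries}
We write $F=\FF q$, $n=\dim_F V\geq 1$, and $Z$ for the group of scalars.
Passing from $G$ to $GZ$ preserves the hypotheses of Theorem \ref{main}, so we
assume $Z\leq G$. Pointwise and setwise stabilizers are denoted by $C_G(X)$ and
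$N_G(X)$. Vectors in a base may be repeated, so $b(G)\leq s$ means that $G$ has
a regular orbit on $V^s$. Vectors in a strong base are taken to be non-zero.

Let $t=t(q)$ be $2$ for $q\geq 5$ and $3$ for $q\leq 4$. The group $SL(t,q)$ is
perfect, is generated by $p$-elements, and is not $p$-solvable.

A coloring of a set is \emph{distinguishing} for a permutation group if only
the identity preserves it. Colorings like that in part (1) below appear in
\cite{HP0}.

\begin{lem}\label{color}
\leavevmode
\begin{enumerate}
\item For a finite vector space $M$, the set $M\setminus\{0\}$ has a
distinguishing coloring for $GL(M)$ with at most $4$ colors.
\item A $p$-solvable primitive permutation group has a distinguishing coloring
with at most $\max(5,p)$ colors.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a basis $b_1,\dots,b_m$ use the classes $\{b_1\}$, $\{b_2,\dots,b_m\}$,
$\{b_i+b_{i+1}\mid i<m\}$ and the rest. A linear map preserving them permutes
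the $b_i$ as an automorphism of a path fixing an end, so it is trivial.

(2) A solvable primitive group is affine, and (1) applies with a fifth color
for the origin. In general we may assume that the degree $k$ exceeds
$\max(5,p)$, so that $A_k$ is not $p$-solvable. By Seress \cite[Theorem 2]{Se2}
and Dolfi \cite[Lemma 1]{Do1}, a primitive group of degree $k$ not containing
$A_k$ has a distinguishing coloring with at most $4$ colors.
\end{proof}

\section{Strong bases and regular orbits}
The next theorem takes the place of \cite[Theorem 3.1]{HM} and
\cite[Lemma 3.3]{HP}.

\begin{thm}\label{strong}
Let $U$ be a finite $F$-space. If $K\leq GL(U)$ contains the scalars but does
not contain $SL(U)$, then some basis of $U$ is a strong base for $K$.
\end{thm}
\begin{proof}
Some transvection lies outside $K$. Let $Y$ be its fixed hyperplane and let
$u\notin Y$. For $y\in Y$ let $\tau_y$ be the linear map which is trivial on
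$Y$ and sends $u$ to $u+y$. Then $B=\{y\in Y\mid\tau_y\in K\}$ is a proper
additive subgroup of $Y$. Hence $Y\setminus B$ spans $Y$ and contains a basis
$u_1,\dots,u_m$ of $Y$.

Let $L$ consist of the elements of $K$ which stabilize every $\spn{u_i}$ and
act trivially on $U/Y$. Its kernel on $Y$ is the $p$-group
$\{\tau_y\mid y\in B\}$, and its image is diagonal. So this kernel has an
Abelian $p'$-complement $D$ in $L$. By Maschke's theorem we may change $u$
within $u+Y$ so that $D$ fixes $u$.

The group $D$ leaves $B$ invariant, and it is faithful on $Y/B$: if
$1\neq d\in D$, then $(d-1)Y$ contains some $u_i$, and $u_i\notin B$. An
Abelian $p'$-group has a regular orbit on any faithful $\FF p$-module (add up
non-zero vectors, one from each irreducible summand). Let $v+B$ lie in a
regular orbit of $D$ on $Y/B$.

Suppose that $g\in K$ stabilizes the lines spanned by $u_1,\dots,u_m,u+v$.
After multiplication by a scalar, $g$ fixes $u+v$. Then $g\in L$, say
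$g=\tau_yd$ with $y\in B$ and $d\in D$, and $v=dv+y$. This forces $d=1$ and
$y=0$.
\end{proof}

\begin{cor}\label{boost}
Let $Z\leq G\leq GL(V)$ be $p$-solvable with $b(G)\leq t$.
\begin{enumerate}
\item We have $b^*(G)\leq t$. If $n\geq t$, then $G$ has a linearly independent
strong base of size $t$.
\item There are at least $\max(5,p)$ regular $G$-orbits on $V^t$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $n<t$, take a basis of $V$ together with the sum of its members.
Otherwise let $U$ be a $t$-dimensional subspace containing a base. Then
$N_G(U)$ is faithful on $U$ and, being $p$-solvable, does not contain $SL(U)$.
Apply Theorem \ref{strong} to $N_G(U)$.

(2) The action of $SL(t,q)$ on $V^t=\operatorname{Hom}(F^t,V)$ commutes with
$G$, so it permutes the regular $G$-orbits. Let $G\phi$ be one of them, with
$\phi\neq0$. If $SL(t,q)$ stabilized $G\phi$, it would stabilize $\ker\phi$.
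Then $\phi$ would be injective, and $N_G(\phi(F^t))$ would induce a group
containing $SL(t,q)$ on $\phi(F^t)$, which is impossible. So $SL(t,q)$ has a
non-trivial orbit on the set of regular $G$-orbits. Its length is at least $5$
because $SL(t,q)$ is perfect, and at least $p$ because $SL(t,q)$ is generated
by $p$-elements.
\end{proof}

\section{Reducible and imprimitive groups}
By Corollary \ref{boost} it is enough to prove that $b(G)\leq t$. We do this by
induction on $n$, for all finite fields at once. The case $n=1$ is trivial, so
let $n>1$.

If $V$ is a direct sum of several irreducible submodules, induction provides a
$t$-tuple in each of them which is a base for the group induced there. The sum
of these tuples is a base for $G$. So let $G$ be irreducible.

Suppose that $G$ permutes the summands of $V=V_1\oplus\dots\oplus V_k$, where
$k>1$. After merging summands we may assume that it permutes them primitively.
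We color the summands by regular orbits, a device which goes back at least to
\cite{Se1}. The group $H$ induced on $V_1$ by $N_G(V_1)$ is $p$-solvable and
irreducible. By induction and Corollary \ref{boost}(2), there are tuples
$\phi_1,\dots,\phi_{\max(5,p)}\in V_1^t$ in distinct regular $H$-orbits. Let
$\gamma$ be a coloring of $\{1,\dots,k\}$ given by Lemma \ref{color}(2), choose
$g_i\in G$ with $g_iV_1=V_i$, and put
\[
\phi=\sum_{i=1}^k g_i\phi_{\gamma(i)}\in V^t.
\]
If $g\in G$ fixes $\phi$ and $gV_i=V_j$, then $g_j^{-1}gg_i\in N_G(V_1)$ takes
$\phi_{\gamma(i)}$ to $\phi_{\gamma(j)}$, so $\gamma(i)=\gamma(j)$. Hence $g$
stabilizes each $V_i$. It fixes $g_i\phi_{\gamma(i)}$, so it is trivial on
$V_i$. Thus $\phi$ is a base, and from now on $G$ is primitive.

\section{Semilinear groups}
Fix $N\lhd G$ such that $N/Z$ is a minimal normal subgroup of $G/Z$. As $G$ is
primitive, $V$ is a homogeneous $FN$-module. So the center $T$ of
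$\operatorname{End}_{FN}(V)$ is a field, and $G$ acts $T$-semilinearly on $V$.

Suppose that $T\neq F$. We may enlarge $G$ to the $p$-solvable group
$GT^\times$. Its $T$-linear elements form a normal subgroup $H\geq T^\times$,
which is completely reducible by Clifford's theorem. Since $\dim_TV<n$ and
$t(|T|)\leq t$, induction and Corollary \ref{boost}(1) give a strong base
$x_1,\dots,x_t$ for $H$ over $T$.

Let $C$ be the subgroup of $G$ fixing $x_1,\dots,x_{t-1}$ and stabilizing
$Tx_t$. An element of $C\cap H$ is a scalar fixing $x_1$, so $C\cap H=1$ and
$C$ acts faithfully on $T$. By Hilbert's Theorem 90, $C$ fixes a non-zero
vector $y\in Tx_t$. If $\theta$ generates $T^\times$, then no non-identity
element of $C$ fixes $\theta y$. Therefore $x_1,\dots,x_{t-1},\theta y$ is a
base for $G$. We may now assume that $T=F$.

\section{Tensor decompositions}
Since $T=F$, we have $V=V_1\otimes V_2$, where $N$ is absolutely irreducible on
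$V_1$ and trivial on $V_2$, and every $g\in G$ has the form $g_1\otimes g_2$
(see \cite[Lemma 4.4.3]{KL}). The possible factors $g_i$ form a $p$-solvable
irreducible group $G_i\leq GL(V_i)$ containing the scalars. As $N\neq Z$, we
have $\dim V_1>1$.

If also $\dim V_2>1$, we argue as in \cite[Lemma 3.3]{LS}. By induction and
Corollary \ref{boost}(1), the groups $G_1$ and $G_2$ have strong bases
$x_1,\dots,x_t$ and $y_1,\dots,y_t$. If $g_1\otimes g_2$ fixes every
$x_j\otimes y_j$, then $g_1$ and $g_2$ are scalars, so $g_1\otimes g_2=1$.
Hence we may assume that $N$ is absolutely irreducible on $V$.

\section{Normalizers of extraspecial groups}
Suppose that $N/Z$ is an elementary Abelian $r$-group. Since $Z(N)=Z$,
commutation is a non-degenerate alternating form on $N/Z$, and $r\mid q-1$.
The $r$-th power map induces a homomorphism from the non-cyclic group $N/Z$ to
the cyclic group $Z/{\pm Z^r}$. Its kernel is $G$-invariant, hence is all of
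$N/Z$. It follows that $N=ZR$ with $R$ as in the next theorem, which therefore
settles this case. The idea of placing one base vector in an eigenspace of an
Abelian subgroup of $R$ is taken from \cite{HP0,HP}.

\begin{thm}\label{symp}
Let $R\leq GL(V)$ be an absolutely irreducible extraspecial $r$-group, of
exponent $r$ if $r$ is odd. Let $E=ZR$, and let $\Gamma$ be the normalizer of
$E$ in $GL(V)$. Then $b(\Gamma)\leq t$.
\end{thm}
\begin{proof}
We have $n=r^k$, and $R$ is a central product of $k$ non-Abelian groups of
order $r^3$. These can be chosen of the form $\spn{z,e}$ with $z^r=e^r=1$,
except that one of them may be $Q_8$. We also allow $k=0$, with $E=Z$. Call
$v\in V$ \emph{free} if $C_E(v)=1$.

Select some of the factors $\spn{z,e}$, let $A$ be generated by their elements
$z$, and let $W$ be the fixed space of $A$. Then $V$ is the direct sum of the
eigenspaces $V_\chi$ for $\chi\in\hat A=\operatorname{Hom}(A,F^\times)$, and
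$E$ permutes them transitively. The stabilizer of $W$ in $E$ acts on $W$ with
kernel $A$. It induces a group $E_0$ of the same kind as $E$, formed from the
remaining factors. Let $\Gamma_0$ be the normalizer of $E_0$ in $GL(W)$. We use
two remarks.
\begin{enumerate}[(A)]
\item If $x\in W$ is free for $E_0$, then $C_E(x)=A$. So each
$g\in C_\Gamma(x)$ normalizes $A$, permutes the $V_\chi$ by an automorphism of
$\hat A$, and induces an element of $\Gamma_0$ on $W$.
\item If $g\in\Gamma$ is trivial on $W$, then $g(ew)=(geg^{-1})w$ for $e\in E$
and $w\in W$. So on each $V_\chi$ the map $g$ agrees with an element of $E$.
\end{enumerate}

\emph{Case 1: $q\leq4$.} Select all factors other than $Q_8$. Then either
$\dim W=1$, or $q=3$, $\dim W=2$ and $E_0=Q_8$. Every non-zero vector of $W$ is
free for $E_0$, so $E_0$ has $q+1\geq4$ or $10$ orbits on $W^2\setminus\{0\}$.
Take $\phi_1,\dots,\phi_4$ from distinct orbits; they lie in distinct
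$E$-orbits as well. Let $\gamma$ color $\hat A\setminus\{1\}$ as in Lemma
\ref{color}(1), and for $\chi\neq1$ choose $\psi_\chi\in V_\chi^2$ in the
$E$-orbit of $\phi_{\gamma(\chi)}$. Let $x\neq0$ and $y$ span $W$.

Suppose that $g\in\Gamma$ fixes $x$ and the pair
$(y,0)+\sum_{\chi\neq1}\psi_\chi$. By (A), $g$ fixes $y$ and permutes the
$\psi_\chi$. By (B) it preserves $\gamma$, so it stabilizes every $V_\chi$. On
$V_\chi$ it agrees with an element of $E$ fixing $\psi_\chi$, and such an
element is trivial on $V_\chi$ by (A). Hence $g=1$ and $b(\Gamma)\leq3$.

\emph{Case 2: $q\geq5$.} The theorem is trivial for $n\leq2$. Call a base
$x,y$ for $\Gamma$ \emph{good} if $x$ is free, $y\notin Ex$, and $y\neq0$ in
case $r=2$. We construct good bases by induction on $k$.

For the inductive step select a single factor $\spn{z,e}$, so that
$V=W\oplus eW\oplus\dots\oplus e^{r-1}W$. Let $x,y\in W$ be a good base for
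$\Gamma_0$. Let $c=0$ if $r=2$, and let $c$ generate $F^\times$ otherwise. We
claim that
\[
x'=y+ex+ce^2x,\qquad y'=x
\]
is a good base for $\Gamma$.

Let $f\in E$ fix $x'$. If $f$ moved $W$, it would permute the summands
cyclically, giving $y\in Ex$ and hence $y\in E_0x$. So $f$ stabilizes each
summand and lies in $C_E(ex)=eAe^{-1}$. The non-identity elements of this group
have fixed space $eW$, and $x'\notin eW$. Thus $x'$ is free. As $y'$ is
non-zero and not free, $y'\notin Ex'$.

Now let $g\in\Gamma$ fix $x'$ and $y'$. By (A), $g$ permutes the summands
$e^jW$ by multiplying $j$ by a constant modulo $r$. It fixes $x$ and $y$, so it
is trivial on $W$. Put $f=geg^{-1}$. Then $f^r=1$, and $g(e^jw)=f^jw$ for
$w\in W$. If $r=2$, then $fx=ex$, so $f\in eA$ and $g$ is trivial on $eW$ too.

If $r$ is odd, then $g$ fixes or interchanges $ex$ and $ce^2x$. An interchange
requires $r=3$ and $fx=ce^2x$, that is, $c^{-1}e^{-2}f\in A$. Since
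$(e^{-2}f)^3=1$, this gives $c^3=1$, contrary to $q\geq5$. So $fx=ex$ and
$f^2x=e^2x$. The first equation gives $f=ea$ with $a\in A$. The second then
says that $a$ fixes $ex$, whence $a=1$. Thus $f=e$ and $g=1$. This proves the
claim.

It remains to start the induction. For odd $r$ take $k=0$, $x\neq0$ and $y=0$.
For $r=2$ and $q\geq7$ take $k=1$. Of the $q+1\geq8$ lines of $V$, at most $6$
are stabilized by a non-scalar element of $E$, so there is a free vector $x$.
The set $Ex$ meets only $4$ lines, and any $y$ outside them will do.

For $r=2$ and $q=5$ take $k=2$. As $-1$ is a square in $F$, we may assume that
$V=F^4$ and that $E$ is generated by $Z$, the double transpositions of
coordinates and the even sign changes. The vector $x=(0,1,1,1)$ is free. Hence
$C_\Gamma(x)$ embeds in $\Gamma/E\leq Sp(4,2)\cong S_6$.

Let $s_1$ and $s_2$ be the coordinate transpositions $(2\,3)$ and $(3\,4)$, and
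put
\[
s_3=d(I+2J)d^{-1},\qquad s_4=\diag(-1,1,1,1),
\]
where $d=\diag(2,1,1,2)$ and $J$ is the all-one matrix. The matrices
$s_1,s_2,s_4,d$ and
$h=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes2}$
normalize $E$, and $I+2J=hs_4h^{-1}$. So each $s_i$ lies in $\Gamma$, and each
fixes $x$. On the basis
\[
a_1=(0,1,-1,0),\quad a_2=(0,0,1,-1),\quad a_3=(2,1,1,2),\quad a_4=(1,0,0,0)
\]
we have $s_ia_i=-a_i$, $s_ia_j=a_i+a_j$ for $|i-j|=1$, and $s_ia_j=a_j$
otherwise. Thus the $s_i$ generate $S_5$, acting as on the vectors of $F^5$
with coordinate sum $0$.

The stabilizer of $x$ in $GL(4,5)$ has order $5^3|GL(3,5)|$, which is not
divisible by $9$, and $S_6$ has no subgroup of index $3$. Therefore
$C_\Gamma(x)=S_5$. The vector $y$ corresponding to $(0,1,2,3,4)$ lies in a
regular $S_5$-orbit. It is outside $Ex$, since $Ex$ is $S_5$-invariant and has
only $64$ elements. So $x,y$ is a good base.
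\end{proof}

For solvable $G$ the proof of Theorem \ref{main} is now complete.

\section{Tensor powers}
We are left with $N/Z\cong S^m$, where $S$ is a non-Abelian simple $p'$-group.
Let $m\geq2$. The group $[N,N]$ is a central product of $m$ quasisimple groups,
permuted transitively by $G$. Hence $V=W^{\otimes m}$, and every element of $G$
has the form $\pi(h_1\otimes\dots\otimes h_m)$ with $\pi\in S_m$ and
$h_i\in H$. Here $H\leq GL(W)$ is the $p$-solvable irreducible group,
containing the scalars, which is induced on the first factor by its stabilizer.
As $H$ involves $S$, and the $p'$-part of $|GL(2,q)|$ is less than $60$ for
$q\leq4$, we have $\dim W\geq t$. By induction and Corollary \ref{boost}(1),
$H$ has a linearly independent strong base $u_1,\dots,u_t$. Let $U$ be its
span.

The group induced on $U$ by $N_H(U)$ does not contain $SL(U)$. So we may number
the $u_j$ in such a way that it does not contain the whole group $P$ of maps
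$u_t\mapsto u_t+\lambda u_1$ fixing $u_1,\dots,u_{t-1}$. Write $u=u_1$ and
$w=u_t$, and let $L\leq H$ be the stabilizer of the lines
$\spn{u_1},\dots,\spn{u_{t-1}}$. There is a vector $w'=w+\lambda u$ such that
$\spn{w'}$ is not in the $L$-orbit of $\spn w$. Indeed, otherwise
$N_L(\spn{u,w})$ would induce on $U$ a group of order divisible by $q$, and its
Sylow $p$-subgroup would be $P$. Put
\[
y_0=w^{\otimes(m-1)}\otimes w',\qquad
y_1=\sum_{i=1}^{m-2}w^{\otimes i}\otimes u^{\otimes(m-i)}.
\]
(A sum like $y_1$ is used in \cite[Section 3]{HP}.) We show that
$u_1^{\otimes m},\dots,u_{t-1}^{\otimes m},\,y_0+y_1$ is a base for $G$.

Let $g=\pi(h_1\otimes\dots\otimes h_m)$ fix these vectors. Then each $h_i$ lies
in $L$, and we may rescale so that $h_iu=u$. Identify $W$ with the polynomials
of degree at most $1$ in $\dim W-1$ variables, with $u=1$. Then $V$ consists of
polynomials in $m$ disjoint sets of variables, and $g$ preserves degrees. Since
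$\deg y_1\leq m-2$, the polynomials $y_0$ and $gy_0$ agree in degrees $m$ and
$m-1$. Each is a product of $m$ polynomials of degree $1$, one in each set of
variables. Such a product is determined by these two homogeneous parts: the
first gives the linear parts of the factors up to scaling, and the second then
gives their constant terms. Hence $gy_0=y_0$ and $gy_1=y_1$.

By the choice of $w'$, the equation $gy_0=y_0$ forces $\pi$ to fix $m$. For
$i<m$ it follows that $h_i$ stabilizes $\spn w$, so $h_i$ is a scalar and
$h_i=1$. Now $h_m$ fixes $u_1,\dots,u_{t-1},w'$, so $h_m=1$. Finally
$\pi y_1=y_1$ shows that $\pi$ fixes $1,\dots,m-2$. Thus $g=1$.

\section{Almost quasisimple groups}
Let $m=1$. Then $L=[N,N]$ is an absolutely irreducible quasisimple $p'$-group,
and $G/Z\leq\Aut(S)$. We use the same input as \cite{HM}. Part (1) below is due
to Goodwin \cite{Go} and to K\"ohler and Pahlings \cite{KP}, who list the
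exceptional modules. Part (2) is deduced from their list in
\cite[Section 4]{HP}.\footnote{In the arXiv version of \cite{HP}, the groups
tabulated for $U_5(2)$ and $\Omega_8^+(2)$ have index $2$ in the normalizer of
$L$. The full normalizers also satisfy (2). In the first case the table yields
a vector stabilizer of order at most $8$, and the fixed spaces of its at most
$7\leq p$ minimal subgroups cannot cover $W$. In the second case $p\geq11$ and
the normalizer is the Weyl group of $E_8$ extended by scalars. The fundamental
weight of norm $8$ has stabilizer $S_8$, which has a regular orbit.}

\begin{thm}\label{quasi}
Let $W$ be a finite $\FF p$-space and let $X\leq GL(W)$ be a $p'$-group with a
quasisimple normal subgroup $L$ which is irreducible on $W$.
\begin{enumerate}
\item The group $X$ has a regular orbit on $W$, unless $L/Z(L)$ is alternating
or is one of $L_2(7)$, $U_3(3)$, $U_4(2)$, $U_4(3)$, $U_5(2)$, $Sp_6(2)$,
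$\Omega_8^+(2)$, $J_2$.
\item In all cases $b(X)\leq2$.
\end{enumerate}
\end{thm}

As in \cite{HP,HM}, let $W\subseteq V$ be an irreducible $\FF pL$-submodule and
put $G_1=N_G(W)$. Since $W$ spans $V$ over $F$, the group $G_1$ is faithful on
$W$. An element of $G$ fixing a non-zero $x\in W$ stabilizes the $\FF p$-span
of $Lx$, which is $W$. So a base for $G_1$ in $W$ is a base for $G$. If $G_1$
is a $p'$-group, Theorem \ref{quasi}(2) applies.

Otherwise $p$ divides $|\Out(S)|$ but not $|S|$. Then $S$ is of Lie type, and
$\Aut(S)$ has a normal $p$-complement with cyclic quotient
\cite[Theorems 2.5.12 and 7.1.2]{GLS}. So $G_1/X$ is a cyclic $p$-group, where
$X=O_{p'}(G_1)\geq L$. Moreover $S$ is not an exception in Theorem
\ref{quasi}(1), because each exception has order divisible by $6$ and its outer
automorphism group is a $\{2,3\}$-group. Choose $x\in W$ with $C_X(x)=1$. Then
$C_{G_1}(x)$ is a cyclic $p$-group. If it is trivial, $x$ is a base. If not,
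choose $y\in W$ not fixed by its unique subgroup of order $p$; then $x,y$ is a
base. This completes the proof of Theorem \ref{main}.

\end{document}
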